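\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\DAWG}{\mathsf{DAWG}}
\newcommand{\CDAWG}{\mathsf{CDAWG}}
\newcommand{\MAW}{\mathsf{MAW}}
\newcommand{\Substr}{\mathsf{Substr}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\name}{\mathsf{name}}
\newcommand{\slink}{\mathsf{sl}}
\newcommand{\pre}{\mathsf{par}}
\newcommand{\rev}[1]{\hat{#1}}
\newcommand{\Lext}[1]{\overleftarrow{#1}}
\newcommand{\Rext}[1]{\overrightarrow{#1}}

\title{Sublinear-time Computation of DAWGs, CDAWGs, and MAWs\\ for Packed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
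Fujishige et al.\ showed that, for a string $y$ of length $n$ over an integer alphabet of size $\sigma$, the \emph{directed acyclic word graph} (\emph{DAWG}) can be built in $O(n)$ time and the set $\MAW(y)$ of \emph{minimal absent words} (\emph{MAWs}) can be computed in $O(n+|\MAW(y)|)$ time. However, $y$ fits in $O(n/\log_\sigma n)$ machine words, and we improve both bounds for strings given in this packed form. We first show how to build the \emph{compact DAWG} (\emph{CDAWG}) of $y$ in $O(n/\log_\sigma n+e)$ time, where $e=O(n)$ is its number of edges. This is optimal on every input. In the same time we obtain a representation of the DAWG in which edges and suffix links are followed in constant time. We then show that for every string over a small alphabet, regardless of $e$, an $O(n\log\sigma)$-bit DAWG with $O(\log\sigma)$-time transitions and constant-time suffix links can be built in $O(n\log\sigma/\sqrt{\log n})$ time. Our CDAWG construction extends to symmetric CDAWGs and affix trees. Finally, we compute $\MAW(y)$ in \emph{optimal} $O(n/\log_\sigma n+|\MAW(y)|)$ time with $O(n/\log_\sigma n)$ words of working space. All algorithms are deterministic.
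\end{abstract}

\section{Introduction}

\subsection{Constructing DAWGs and CDAWGs for packed strings}

The \emph{directed acyclic word graph}~\cite{Blumer85} of a string $y$, written $\DAWG(y)$, is the minimal partial automaton accepting the suffixes of $y$. It has linear size, and its suffix links form the suffix tree of the reversed string $\rev{y}$. Contracting its non-branching paths gives the \emph{compact DAWG}~\cite{Blumer87}, written $\CDAWG(y)$. The number $e$ of edges of $\CDAWG(y)$ is $O(n)$ for $n=|y|$, and it can be as small as $O(\log n)$.

Blumer et al.~\cite{Blumer85,Blumer87} built both graphs in $O(n\log\sigma)$ time for an ordered alphabet of size $\sigma$. For integer alphabets, $O(n)$ time was achieved for CDAWGs by Narisawa et al.~\cite{Narisawa17}, and for DAWGs, symmetric CDAWGs and affix trees by Fujishige et al.~\cite{Fujishige23}. These bounds are optimal if each character occupies its own machine word. A \emph{packed} string, on the other hand, occupies only $O(N)$ words, where throughout this paper
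\[
 N=n/\log_\sigma n .
\]

Two lines of work go below linear time. Kempa and Kociumaka built the Burrows--Wheeler transform (BWT)~\cite{KK19} and a compressed suffix tree~\cite{KK23} in $O(n\log\sigma/\sqrt{\log n})$ time. Their suffix tree for $\rev{y}$ simulates $\DAWG(y)$, with $O(\log^\epsilon n)$ time per operation. The other line exploits repetitiveness. Kempa~\cite{Kempa19} built the run-length BWT in $O(N+r\,\mathrm{polylog}\,n)$ time, where $r$ is its number of runs. Recently, Tsuruzono et al.~\cite{Tsuruzono26} built the CDAWG in $O(e\log n\log(n/r))$ time, given a run-length compressed suffix tree. Their algorithm works in compressed space, but spends polylogarithmic time on each edge.

\subsubsection{Our Contributions to Text Indexing Constructions}

Table~\ref{table:results} summarizes our results. We show that $\CDAWG(y)$ can be built in $O(N+e)$ time (Theorem~\ref{thm:cdawg}). This is the time needed to read the input and write the output.

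\begin{table}[t]
\caption{Running times for a packed string of length $n$, where $N=n/\log_\sigma n$, and $e$ and $\rev{e}$ are the numbers of edges of $\CDAWG(y)$ and $\CDAWG(\rev{y})$. Our DAWGs and affix trees are implicit, with the operations stated in the respective results. Theorem~\ref{thm:dawgall} assumes $4\sigma\le 2^{\sqrt{\log n}}$.}
\label{table:results}
\centering\footnotesize\medskip
\begin{tabular}{|l||l|l|}\hline
 & previous work & this work\\ \hline\hline
CDAWGs & $O(n)$~\cite{Narisawa17} & $O(N+e)$ [Theorem~\ref{thm:cdawg}]\\
 & $O(e\log n\log(n/r))$, given an index~\cite{Tsuruzono26} & \\ \hline
DAWGs with $O(1)$-time & $O(n)$~\cite{Fujishige23} & $O(N+e)$ [Theorem~\ref{thm:dawg}]\\
suffix links & & $O(n\log\sigma/\sqrt{\log n})$ [Theorem~\ref{thm:dawgall}]\\ \hline
symmetric CDAWGs & $O(n)$~\cite{Fujishige23} & $O(N+e+\rev{e})$ [Corollary~\ref{cor:sym}]\\ \hline
affix trees & $O(n)$~\cite{Fujishige23} & $O(N+e+\rev{e})$ [Corollary~\ref{cor:affix}]\\ \hline
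MAWs & $O(n+|\MAW(y)|)$~\cite{Fujishige23,BCKM20} & $O(N+|\MAW(y)|)$ [Theorem~\ref{thm:maw}]\\ \hline
\end{tabular}
\end{table}

Since $\DAWG(y)$ has more than $n$ nodes, a sublinear-time algorithm must represent it implicitly. We give two such constructions. The first takes $O(N+e)$ time and supports the operations of an explicit edge-sorted DAWG with suffix links, with no slowdown (Theorem~\ref{thm:dawg}). It gives no speed-up when $e=\Theta(n)$. The second takes $O(n\log\sigma/\sqrt{\log n})$ time on every string, and supports transitions in $O(\log\sigma)$ time and suffix links in $O(1)$ time (Theorem~\ref{thm:dawgall}). Its main step builds the balanced parentheses sequence of a suffix tree. To our knowledge, the best previous bound for this step was $O(n)$~\cite{BCKM20}.

We rely on the synchronizing sets of Kempa and Kociumaka~\cite{KK19}, and on their division of substrings into short, periodic and synchronized ones. Discovering repeats by left extensions is also an established idea~\cite{BCKM20,NT21,Tsuruzono26}. Our new step is to apply a left extension to a whole sparse suffix tree at once. Only the top part of the tree has to be rebuilt, and the edges of that part are exactly CDAWG edges.

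\subsection{Computing Minimal Absent Words for Packed Strings}

Crochemore et al.~\cite{CMR98} computed the set $\MAW(y)$ of minimal absent words from the DAWG in $O(n\sigma)$ time. Fujishige et al.~\cite{Fujishige23} reduced this to $O(n+|\MAW(y)|)$ time, with $O(n)$ words of working space. We compute $\MAW(y)$ in optimal $O(N+|\MAW(y)|)$ time with $O(N)$ words of working space (Theorem~\ref{thm:maw}). This does not follow from our CDAWG construction as a black box. For example, $\mathtt{a}^n$ has only $\sigma$ MAWs, whereas its CDAWG has $n$ edges.

\subsubsection{Other efficient algorithms for computing MAWs}

Belazzougui et al.~\cite{BCKM20} achieved $O(n+|\MAW(y)|)$ time within $O(n\log\sigma)$ bits. Nishimoto and Tabei~\cite{NT21} enumerate MAWs in space bounded by the number of BWT runs, but in $\Omega(n)$ time. Belazzougui and Cunial~\cite{BC17} and Inenaga et al.~\cite{Inenaga24} report MAWs from a CDAWG that has already been built. For packed strings, Charalampopoulos et al.~\cite{SAS26} recently showed how to find one shortest absent word in $O(n\log\sigma/\sqrt{\log n})$ time.

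\section{Preliminaries}

\subsection{Strings}

The input is a string $y$ of length $n$ over $\Sigma=[0,\sigma)$, where $2\le\sigma\le n^{O(1)}$. We do not assume a terminal symbol. We use a word RAM with $\Theta(\log n)$-bit words, in which $y$ is stored with $\lceil\log\sigma\rceil$ bits per character. Logarithms are binary by default, and space is counted in words. We write $\Substr(y)$ for the set of substrings of $y$, including the empty string $\varepsilon$, and $y[i..j)$ for $y[i..j-1]$. For a set $P$ of integers, let $P+d=\{q+d\mid q\in P\}$.

Let $T=\#y\$$, where $\#$ and $\$$ are new characters. For a string $x$, let $\Occ(x)$ be the set of positions of $T$ at which $x$ begins, and let
\[
 A(x)=\{a\mid ax\in\Substr(T)\},\qquad B(x)=\{b\mid xb\in\Substr(T)\}.
\]
We call $x$ a \emph{maximal repeat} if $|A(x)|\ge2$ and $|B(x)|\ge2$. Every maximal repeat is a substring of $y$, and $\varepsilon$ is one of them.

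\subsection{DAWGs and CDAWGs}

For $x\in\Substr(y)$, let $[x]$ be the class of substrings with the same ending positions in $y$ as $x$, and let $\Lext{x}$ be its longest member. Symmetrically, $\Rext{x}$ is the longest substring with the same beginning positions as $x$. We call $x$ \emph{left-maximal} if $x=\Lext{x}$, and \emph{right-maximal} if $x=\Rext{x}$. Prefixes of left-maximal strings are left-maximal, and suffixes of right-maximal strings are right-maximal. For $x\ne\varepsilon$, let $\slink(x)$ be the longest suffix of $x$ outside $[x]$.

\begin{definition}
$\DAWG(y)$ has a node $[x]$ for each $x\in\Substr(y)$, and an edge $([x],b,[xb])$ whenever $b\in\Sigma$ and $xb\in\Substr(y)$. The \emph{suffix link} of $[x]\neq[\varepsilon]$ points to $[\slink(x)]$. The classes of the suffixes of $y$ are \emph{accepting}.
\end{definition}

\begin{definition}
The nodes of $\CDAWG(y)$ are the maximal repeats and $y$. For each node $X$ and each $b\in\Sigma$ with $Xb\in\Substr(y)$, there is an edge $(X,\beta,Y)$, where $X\beta=\Rext{Xb}$ and $Y=\Lext{X\beta}$. This edge is \emph{primary} if $X\beta=Y$. The suffix link of $X\ne\varepsilon$ points to $\slink(X)$, and $X$ is accepting if it is a suffix of $y$.
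\end{definition}

We store a CDAWG node as one of its occurrences, and an edge label by its first character and its length. The label itself is a suffix of the target node. A graph is \emph{edge-sorted} if the out-edges of each node are sorted by their first characters. The following facts are standard.

\begin{lemma}[\cite{Blumer85,Blumer87}]\label{lem:basic}
$\DAWG(y)$ has at most $2n$ nodes. $\CDAWG(y)$ has $e=O(n)$ edges and at most $e+1$ nodes. The paths from $\varepsilon$ to a CDAWG node $X$ spell the members of $[X]$, each once, and the path spelling $x$ visits a node exactly at the right-maximal prefixes of $x$. Each node $X\neq\varepsilon$ has one primary in-edge, which comes from the longest proper prefix $\pre(X)$ of $X$ that is a node. The string $\slink(X)$ is the longest proper suffix of $X$ that is a node.
\end{lemma}

\subsection{Minimal Absent Words}

A string over $\Sigma$ is a \emph{MAW} of $y$ if it does not occur in $y$ but all its proper substrings do. The MAWs of length one are the absent characters. For $a,b\in\Sigma$, the string $axb$ is a MAW iff $a\in A(x)$, $b\in B(x)$ and $a\notin A(xb)$. In this case $x$ is a maximal repeat, because $xb$ is preceded in $T$ by a character other than $a$, and $ax$ is followed by a character other than $b$. As in~\cite{Fujishige23}, we report $axb$ as a triple $(i,j,b)$ with $ax=y[i..j]$.

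\subsection{Tools for packed strings}\label{sec:tools}

Let $g$ be the least power of two with $g\ge\sigma+2$, and let
\[
 \tau=\lfloor(\log_g n)/50\rfloor,\qquad k=3\tau-1 .
\]
If $\tau<3$, then $N=\Omega(n)$, and we will use known linear-time algorithms. Otherwise $n/\tau=\Theta(N)$. We assume $\tau\ge3$ unless stated otherwise. By table lookup, we can pack $T$ and its reversal with $\log g$ bits per character in $O(N)$ time. We call a cost \emph{negligible} if it is $O(n^{2/3})$. In particular, $\sqrt n\,g^{6\tau}\log^{O(1)}n$ is negligible, and we can afford tables indexed by strings of length at most $2k$.

A string is \emph{short} if its length is less than $k$. It is \emph{periodic} if its length is at least $k$ and it has a period of at most $\tau/3$.

\begin{lemma}[\cite{KK19}]\label{lem:kk}
The following can be computed in $O(N)$ time.
\begin{enumerate}
\item A structure returning in $O(1)$ time the length of the longest common prefix of two suffixes of $T$, and likewise of the longest common suffix of two prefixes (\emph{LCE queries}).
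\item A set $S\subseteq[1,|T|-2\tau+1]$ of size $O(N)$ with two properties. First, whether $i\in S$ depends only on $T[i..i+2\tau)$. Second, for $1\le i\le|T|-k+1$, we have $S\cap[i,i+\tau)=\emptyset$ iff $T[i..i+k)$ is periodic.
\item The lexicographic order of the suffixes of $T$ that begin in $S$.
\end{enumerate}
\end{lemma}

We call the strings $T[s..s+2\tau)$ with $s\in S$ \emph{anchors}. Thus $S$ is the set of all occurrences of anchors. A string is \emph{anchored} if it contains an anchor. A \emph{head} is a substring of $T$ that ends with an anchor and contains no other occurrence of an anchor. Each anchored substring has exactly one head as a prefix.

A \emph{run} is a maximal periodic fragment $T[s..t)$. Its \emph{ending} is the string $T[t-k..t]$, which includes the character that breaks the period. All runs can be computed in $O(N)$ time~\cite[Lemma~2.8]{CKPR25}. The next lemma collects standard facts (cf.~\cite{KK19}).

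\begin{lemma}\label{lem:runs}
A substring of $T$ that is not short is periodic iff it is not anchored. Every run $T[s..t)$ satisfies $t-2\tau+1\in S$. The runs have total length at most $2|T|$, and have at most $2\sqrt{|T|}$ distinct lengths.
\end{lemma}

\begin{proof}
By the periodicity lemma~\cite{FW65}, two periodic fragments that overlap in at least $2\tau/3$ positions have a periodic union. Hence a substring that is not short is periodic iff all its length-$k$ windows are. By Lemma~\ref{lem:kk}, this holds iff it contains no anchor. For a run $T[s..t)$, the window at $t-k$ is periodic and the window at $t-k+1$ is not, so $t-k+\tau=t-2\tau+1$ is in $S$. Distinct runs overlap in fewer than $2\tau/3<k/2$ positions, so no position lies in three runs. Finally, $m$ distinct lengths sum to at least $m^2/2$.
\end{proof}

A \emph{root} is a primitive string $u$ with $|u|\le\tau/3$, and $u_\ell$ denotes the length-$\ell$ prefix of $uuu\cdots$. Each periodic string equals $u_\ell$ for a unique root $u$. It is determined by its length together with its first $k$ characters, or with its last $k$ characters. For $\ell\ge k$, the pair $(\ell,b)$ is an \emph{exit} of $u$ if $u_\ell b\in\Substr(T)$ and $u_\ell b\ne u_{\ell+1}$.

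Let $E(z,\ell)$ be the set of positions $t$ such that some run $T[s..t)$ has ending $z$ and length at least $\ell$. Let $L_1<L_2<\cdots$ be the distinct lengths of runs, and let $L_0=k-1$. The interval $(L_{i-1},L_i]$ is the $i$th \emph{stage}. If $\ell$ lies in stage $i$ and $u_\ell b\neq u_{\ell+1}$, then
\begin{equation}\label{eq:exit}
 \Occ(u_\ell b)=E(z,L_i)-\ell,\quad\text{where $z$ is the length-$(k+1)$ suffix of $u_\ell b$.}
\end{equation}
Indeed, the occurrences of $u_\ell b$ correspond to the runs with ending $z$ and length at least $\ell$. Note that $z$ depends only on $u$, $b$ and $\ell\bmod|u|$.

We also use three standard tools. Radix sort handles $m$ keys of $O(\log n)$ bits in $O(m+\sqrt n)$ time. Range minimum, lowest common ancestor (LCA) and level ancestor queries take $O(1)$ time after linear preprocessing~\cite{BF00,BF04}. Rank and select on $O(n)$ packed bits take $O(1)$ time after $O(n/\log n)$ preprocessing~\cite{BGKS15}.

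\section{Constructing $\CDAWG(y)$ in $O(N+e)$ Time for Packed Strings}\label{sec:cdawg}

For a non-empty set $P$ of positions of $T$, let $\lambda(P)$ be the length of the longest common suffix of the strings $T[1..q)$ with $q\in P$. Let $\rho(P)$ be the length of the longest common prefix of the strings $T[q..|T|]$ with $q\in P$. The \emph{profile} of $P$ is $(\min P,\lambda(P),\rho(P))$, and the empty set has a null profile. Two operations on profiles take $O(1)$ time.
\begin{itemize}
\item \emph{Union.} The profile of $P\cup P'$ is obtained from those of $P$ and $P'$ by two LCE queries on $\min P$ and $\min P'$ and by taking minima.
\item \emph{Shift.} For $-\lambda(P)\le d<\rho(P)$, the profile of $P+d$ is $(\min P+d,\lambda(P)+d,\rho(P)-d)$.
\end{itemize}

Let $P=\Occ(x)$. Extending $x$ in both directions for as long as no occurrence is lost gives a maximal repeat or $T$. The leftmost position and the length of this extension are
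\[
 \name(x)=(\min P-\lambda(P),\ \lambda(P)+\rho(P)).
\]
In particular, $x\neq T$ is a maximal repeat iff $\lambda(P)=0$ and $\rho(P)=|x|$. For a maximal repeat $x$ and $b\in B(x)$, the \emph{record} of $(x,b)$ is
\[
 \bigl(\name(x),\ b,\ \name(xb),\ \rho(\Occ(xb))-|x|\bigr).
\]
It lists the origin, first character, target and label length of an edge of $\CDAWG(T)$, and is determined by the profiles of $\Occ(x)$ and $\Occ(xb)$. The records with $b\in\Sigma$ correspond to the edges of $\CDAWG(y)$. There is at most one record with $b=\$$ per node, and one with $b=\#$ in total. Hence there are $O(e)$ records. By Lemma~\ref{lem:runs}, it suffices to produce them for short, anchored and periodic $x$.

\subsection{Short maximal repeats}

\begin{lemma}\label{lem:short}
The profiles of $\Occ(x)$ for all strings $x$ with $|x|\le k+1$, and hence the records of all short maximal repeats, can be computed in $O(N)$ time.
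\end{lemma}

\begin{proof}
For each position $q\equiv1\pmod k$, take the window $z=T[q..q+2k)$, truncated at the end of $T$, and add $q$ to a set $P_z$ of which we keep only the profile. This takes $O(n/k)$ time. Then, for each distinct window $z$ and each offset $0\le d<\min(k,|z|)$, merge the profile of $P_z+d$ into the table entries of the prefixes of $z[d+1..|z|]$ of length at most $k+1$. This takes negligible time and covers every occurrence of every such string.
\end{proof}

\subsection{Anchored maximal repeats}\label{sec:anchored}

For a non-empty $P\subseteq S$, let $\Tr(P)$ be the edge-sorted compacted trie of the suffixes beginning in $P$, rooted at their longest common prefix. It has fewer than $2|P|$ nodes. For a node $v$, let $P_v$ be the set of positions of the leaves below $v$. The node stores the profile of $P_v$ and the predecessor of $\min P_v$ in $S$. These values refer to positions in $S$ only, so \emph{they remain valid when the subtree of $v$ is moved to another trie}.

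For a substring $w$ that ends with an anchor, let $P(w)=\Occ(w)+|w|-2\tau\subseteq S$. We keep a work list of tries of the form $\Tr(P(w))$. Initially it contains $\Tr(P(c))$ for every anchor $c$. These tries are built in $O(N)$ time from the sorted suffixes of Lemma~\ref{lem:kk} and LCE queries between neighbors. While the list is non-empty, we remove a trie $\Tr(P)$ and \emph{process} it as follows.

\begin{enumerate}
\item Let $s=\min P$, $d=\lambda(P)$ and $w=T[s-d..s+2\tau)$, so that $P=P(w)$. If $|P|=1$ or $S\cap[s-d,s)\neq\emptyset$, discard the trie and stop. Otherwise $w$ is a head with $|A(w)|\ge2$.
\item Call a node $v$ \emph{top} if $\lambda(P_v)=d$. Call it \emph{hanging} if it is not top but its parent is. Find all top and hanging nodes by a depth-first search from the root.
\item Give each hanging node $v$ the \emph{color} $T[\min P_v-d-1]$. For each color $a$, join the subtrees of the hanging nodes of color $a$ into the trie $\Tr(P(aw))$, and put it on the work list. Free the top nodes.
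\end{enumerate}

\begin{lemma}\label{lem:split}
Over the whole execution, the top nodes are in one-to-one correspondence with the anchored maximal repeats $x$, and the children of the top node of $x$ correspond to the characters of $B(x)$. The execution takes $O(N+\sum_x|B(x)|)$ time and $O(N)$ working space, and yields the records of all these $x$.
\end{lemma}

\begin{proof}
Consider a trie that passes Step~1. Since $P-d=\Occ(w)$, the trie has the shape of the part of the suffix tree of $T$ below $w$. Its internal nodes $v$ thus correspond to the strings $x_v$ that have prefix $w$ and satisfy $|B(x_v)|\ge2$. We have $\Occ(x_v)=P_v-d$, and $\Occ(x_vb)=P_{v'}-d$ for the child $v'$ reached by $b$. Hence $x_v$ is a maximal repeat iff $\lambda(P_v)=d$. A leaf $q$ is never top, since $\lambda(\{q\})=q-1>d$ by the uniqueness of $\#$. So the top nodes correspond to the maximal repeats with head $w$, and each of their records is obtained by shifting stored profiles.

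The value $\lambda(P_v)$ does not decrease along downward paths, and it equals $d$ at the root. The search in Step~2 therefore finds all top nodes while visiting only top and hanging nodes. A hanging node $v$ has $\lambda(P_v)>d$, so all occurrences of $w$ below $v$ are preceded by its color. It follows that $P(aw)$ is the union of $P_v$ over the hanging nodes $v$ of color $a$.

We distribute the hanging nodes by color, from left to right, using one reusable array of $g$ lists. Let $v_1,\dots,v_j$ be those of color $a$. Their subtrees appear unchanged in $\Tr(P(aw))$. The remaining nodes of this trie are copies of the LCAs of $v_i$ and $v_{i+1}$ for $1\le i<j$, and we find them with an LCA structure on the top and hanging nodes alone. The usual stack algorithm for building a compacted trie from a sorted list links the copies in $O(j)$ time, and their profiles are computed bottom-up by unions. Processing thus takes time linear in the number of top and hanging nodes.

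Step~3 partitions $P$ into at least two parts. Hence no set is generated twice, and no head passes Step~1 twice. Conversely, let $w$ be the head of an anchored maximal repeat, so that $|A(w)|\ge2$. Let $w_j$ be the suffix of $w$ of length $2\tau+j$, which is also a head. We show by induction that $P(w_j)$ is generated. This is clear for $j=0$. If $|A(w_j)|=1$, then $P(w_{j+1})=P(w_j)$. Otherwise $\lambda(P(w_j))=j$, the trie of $P(w_j)$ passes Step~1, and Step~3 generates $P(w_{j+1})$. So $P(w)$ is generated, and it passes Step~1 with head $w$.

Each trie on the list is initial or can be charged to a hanging node, which gives the time bound. The tries that exist at any moment have disjoint leaf sets in $S$, which gives the space bound.
\end{proof}

\subsection{Periodic maximal repeats}

\begin{lemma}\label{lem:periodic}
The records of all periodic maximal repeats can be computed in $O(N+e)$ time.
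\end{lemma}

\begin{proof}
We first tabulate the profile of $E(z,L_i)$ for every ending $z$ and stage $i$. To do so, we sort the runs by length, merge each run into the entry of its ending and length, and accumulate the entries in decreasing order of $i$. The table has negligible size, so this takes $O(N)$ time. By~\eqref{eq:exit}, the profile of $\Occ(u_\ell b)$ for an exit in a known stage is now available in $O(1)$ time.

Fix a root $u$ and let $p=|u|$. Let $H$ be the largest length of a run that begins with $u_k$, or $k-1$ if there is none. These values are found for all roots by one scan of the runs. We make two observations, for $\ell\ge k$.
\begin{enumerate}
\item[(a)] If $\ell>H$, then no occurrence of $u_\ell$ is at the beginning of its run. All occurrences are preceded by $u[p]$, so $u_\ell$ is not a maximal repeat.
\item[(b)] If $\ell\le H-p$ and $(\ell,b)$ is an exit, then $u_\ell$ is a maximal repeat. Indeed, it occurs at $s$ and $s+p$ in a run $T[s..s+H)$, and $T[s-1]\ne T[s+p-1]$. Moreover, both $u_{\ell+1}$ and $u_\ell b$ occur.
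\end{enumerate}

We sweep $\ell$ downwards from the largest run length to $k$, and maintain the profile of $\Occ(u_\ell)$ by
\[
 \Occ(u_\ell)=\Occ(u_{\ell+1})\cup\bigcup_{(\ell,b)\text{ exit}}\Occ(u_\ell b).
\]
We cut the stage containing $H$ into the part above $H$ and the rest. By~\eqref{eq:exit}, whether $(\ell,b)$ is an exit depends, within a stage, only on $(\ell\bmod p,b)$. On entering a stage, we determine these pairs in $O(pg)$ time and put them in a cyclic list.

Above $H$, we use for each pair only the smallest and the largest $\ell$ of the stage with that residue. This does not change the profile of the union. To see this, take a set of at least two positions in a run $T[s..t)$ that are congruent modulo $p$, with minimum $q$ and maximum $q'$. Its profile is $(q,\,q-s,\,t-q')$, because $T[s-1]$ and $T[t]$ break the period. The positions strictly between $q$ and $q'$ are therefore irrelevant.

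From $H$ downwards, the cyclic lists give all exits in decreasing order of $\ell$, in $O(1)$ time each. For every $\ell$ with an exit, we obtain the profiles of $\Occ(u_\ell)$ and of $\Occ(u_\ell b)$ for all $b\in B(u_\ell)$. We test whether $u_\ell$ is a maximal repeat, and if so we output its records. Every periodic maximal repeat has an exit, so by~(a) none is missed. By~(b), all but at most $pg$ of the listed exits yield records. The remaining cost is $O(pg)$ per root and stage, which is negligible in total.
\end{proof}

\subsection{Assembling the graph}

\begin{theorem}\label{thm:cdawg}
Given a packed string $y$ of length $n$ over an integer alphabet of size $\sigma$, edge-sorted $\CDAWG(y)$ with suffix links can be constructed in $O(n/\log_\sigma n+e)$ time and space. Every correct deterministic algorithm needs $\Omega(n/\log_\sigma n+e)$ time on every input.
\end{theorem}

\begin{proof}
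Suppose $\tau\ge3$. Lemmas~\ref{lem:short}--\ref{lem:periodic} give all records in $O(N+e)$ time. By radix sort, we remove duplicates, identify equal names, and sort the out-edges of each node. A record with $b=\$$ marks its origin as accepting and is then dropped, as is the record with $b=\#$. We rename the target $T$ as $y$, mark it as accepting, and remove the final $\$$ from the labels of its in-edges. The result is $\CDAWG(y)$.

We now compute the suffix links. The string $\slink(y)$ is the longest accepting maximal repeat. Let $X\ne\varepsilon$ be a maximal repeat, let $W=\slink(X)$, and let $aW$ be the suffix of $X$ of length $|W|+1$.

Suppose that $W$ is anchored. Since $aW\in[X]$, we have $|B(aW)|\ge2$, so color $a$ appears below two children of the top node of $W$. Step~3 then makes a copy of this node for color $a$, and the profile of the copy gives $\name(aW)=\name(X)$. Conversely, a copy of the top node of a maximal repeat $W'$ for color $a'$ has $|B(a'W')|\ge2$, and $W'$ has more occurrences than $a'W'$. So the node named $\name(a'W')$ has its suffix link to $W'$. It thus suffices to output one link for each copy made in Step~3.

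For every node $X$ that receives no link in this way, $W$ is short or periodic. It is then determined by the key consisting of $|W|$ and its first $\min(k,|W|)$ characters. By Lemma~\ref{lem:basic}, $|X|-|W|$ is the number of paths from $\varepsilon$ to $X$, and these numbers are computed for all nodes in topological order. We read the key of $W$ from an occurrence of $X$, and match it by radix sort with the keys of the short and the periodic maximal repeats.

If $\tau<3$, then $N=\Omega(n)$. We build $\DAWG(y\$)$ with suffix links in $O(n)$ time~\cite{Fujishige23}, contract its non-branching paths~\cite{Blumer87}, and remove $\$$ as above.

For the lower bound, the output has size $\Omega(e)$. It also determines $y$, since $y[n-m+1]$ is the first character on the unique path of total label length $m$ from $\varepsilon$ to an accepting node. An algorithm must therefore inspect every character, and so must read $\Omega(N)$ words.
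\end{proof}

\section{Constructing $\DAWG(y)$ from $\CDAWG(y)$ in $O(N+e)$ Time}\label{sec:dawg}

Fujishige et al.~\cite{Fujishige23} obtain the DAWG by adding edges to the trie of all left-maximal strings. The primary edges of $\CDAWG(y)$ form the compacted version of this trie, and we will navigate the DAWG without expanding it. We need the following variant of the usual decomposition for level ancestors~\cite{BF04}. The \emph{depth} of a node is the total length of the path from the root to it, and a node counts as its own ancestor.

\begin{lemma}\label{lem:wa}
Consider a rooted tree with $m$ nodes and positive integer edge lengths of total $O(n)$. After $O(m+n/\log n)$ time preprocessing, given a node $v$ of depth at least $\ell\ge0$, we can find its highest ancestor of depth at least $\ell$ in $O(1)$ time.
\end{lemma}

\begin{proof}
Let $h=\lceil(\log n)/8\rceil$, and regard each edge as a path of unit edges. Mark the root, and every point whose depth is divisible by $h$ and which has a descendant at distance $h$. These downward paths are edge-disjoint, so there are $O(n/h)$ marks. We compute the heights of the nodes and insert the marked points as new nodes. Each new node remembers the lower end of its original edge. Every node now has a marked ancestor at distance less than $2h$. It stores its lowest marked ancestor, and a bit mask telling at which of the distances $1,\dots,2h$ it has an ancestor. We build level ancestor structures for the refined tree and for the tree of marked nodes.

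If the lowest marked ancestor of $v$ has depth at least $\ell$, we replace $v$ by its marked ancestor of depth $h\lceil\ell/h\rceil$. In either case the depth of $v$ is now less than $\ell+2h$. A table lookup on the mask counts the proper ancestors of depth at least $\ell$, and a level ancestor query finds the highest one. If it is a new node, we return the node it remembers.
\end{proof}

We identify each DAWG node with its longest member $x$, and represent it by the \emph{handle} $(\Rext{x},|x|)$. Prefixes of left-maximal strings are left-maximal, so the handles are $(\varepsilon,0)$ and the pairs $(X,\ell)$ where $X\neq\varepsilon$ is a CDAWG node and $|\pre(X)|<\ell\le|X|$. In particular, the primary edges have total length at most $2n$. By Lemma~\ref{lem:wa}, we can find the handle of any prefix of any CDAWG node in $O(1)$ time.

\begin{lemma}\label{lem:sl}
Let $x\neq\varepsilon$ have handle $(X,|X|-j)$. Suppose that $X$ has an in-edge $(Z,\beta,X)$ with $|\beta|\le j$, and choose one that maximizes $|Z|+|\beta|$. Then $\slink(x)$ is the prefix of $Z$ of length $|Z|+|\beta|-j$. If there is no such edge, then $\slink(x)$ is the prefix of $\slink(X)$ of length $|\slink(X)|-j$.
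\end{lemma}

\begin{proof}
Let $X_m$ be the suffix of $X$ of length $m$, and let $\mu=|\slink(X)|$. For $m>\mu$, let $d(m)$ be the label length of the last edge on the path spelling $X_m$. By Lemma~\ref{lem:basic}, the longest right-maximal proper prefix of $X_m$ has length $m-d(m)$.

For $j\le m\le|X|$, let $x_m$ be the suffix of $x$ of length $m-j$. It is a prefix of $X_m$. Counting occurrences in $y$, the string $x_m$ occurs at least as often as $X_m$, which occurs at least as often as $X$, and $X$ occurs as often as $x$. So $x_m\in[x]$ iff both inequalities are equalities. The second is an equality iff $m>\mu$, and in that case the first is an equality iff $d(m)>j$.

Hence $\slink(x)=x_m$ for the largest $m$ such that $m\le\mu$ or $d(m)\le j$. This $m$ is at least $j$, since $x_j=\varepsilon\notin[x]$. The longest string whose path ends with the edge $(Z,\beta,X)$ is $Z\beta$. Therefore $X_m=Z\beta$ in the first case of the lemma, and $X_m=\slink(X)$ in the second.
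\end{proof}

\begin{theorem}\label{thm:dawg}
Given a packed string $y$ of length $n$ over an integer alphabet of size $\sigma$, we can construct in $O(n/\log_\sigma n+e)$ time and space a representation of edge-sorted $\DAWG(y)$ with the following $O(1)$-time operations. Given a node, it returns the out-degree, the $i$th out-edge, the suffix link, whether the node is accepting, and the length and an occurrence of its longest member. Given $i$, it returns the node $[y[1..i]]$.
\end{theorem}

\begin{proof}
We build $\CDAWG(y)$ by Theorem~\ref{thm:cdawg}, and apply Lemma~\ref{lem:wa} to its primary edges. Consider a handle $(X,\ell)$. Its longest member is $X[1..\ell]$, and it is accepting iff $\ell=|X|$ and $X$ is accepting. If $\ell<|X|$, its only out-edge has label $X[\ell+1]$ and leads to $(X,\ell+1)$. If $\ell=|X|$, it has one out-edge for each CDAWG edge $(X,\beta,Y)$. This out-edge has label $\beta[1]$ and leads to $(Y,|Y|-|\beta|+1)$. The node $[y[1..i]]$ is the handle of a prefix of the CDAWG node $y$.

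For suffix links, we reserve for each $X\ne\varepsilon$ a segment of bits indexed by $0\le j<|X|-|\pre(X)|$, inside one bit vector of length at most $2n$. Bit $j$ is set if an in-edge of $X$ has label length $j$. For each set bit, we store in an array the edge that Lemma~\ref{lem:sl} chooses for this $j$. One radix sort of the edges suffices to prepare all of this. Given a handle $(X,|X|-j)$, rank queries find the last set bit at or before $j$ in the segment, if there is one. Lemma~\ref{lem:sl} then gives the suffix link as a prefix of a CDAWG node, and we find its handle.
\end{proof}

As in an explicit edge-sorted DAWG, the transition for a given character is found by binary search in $O(\log\sigma)$ time. The explicit DAWG can be written out from our representation in $O(n)$ time.

\section{Constructing $\DAWG(y)$ in $O(n\log\sigma/\sqrt{\log n})$ Time for All Strings}\label{sec:all}

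We now remove the dependence on $e$, by carrying out the splitting of Section~\ref{sec:anchored} on packed parentheses. In this section only, we let $T=\#\rev{y}\$$, and all notions of Section~\ref{sec:tools} refer to this string. We assume $4\sigma\le2^{\sqrt{\log n}}$, so that $\log g\le\sqrt{\log n}$. We may also assume that $n$ is large enough for $\tau\geq3$.

Recall that the BWT of $T$ lists the characters preceding the suffixes of $T$ in lexicographic order. Its \emph{wavelet tree} splits this list recursively by the bits of the characters, and stores a bit vector for each split. The BWT~\cite{KK19} and its wavelet tree~\cite{BGKS15,MNV16} can be built in $O(n\log\sigma/\sqrt{\log n})$ time and $O(N)$ space. Given the interval of the suffixes beginning with $w$, they yield the interval for $aw$ in $O(\log\sigma)$ time by \emph{backward search}~\cite{FM05}.

We encode an ordered tree by its packed balanced parentheses sequence. The tree \emph{induced} by a set of leaves is obtained by deleting the nodes with no such leaf below them and then contracting the unary nodes.

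\begin{lemma}\label{lem:induce}
Given a tree with $m$ nodes and a packed bit mask over its leaves, the induced tree can be computed in $O(1+m/\log n)$ time, using tables of negligible cost.
\end{lemma}

\begin{proof}
We make three passes. The first replaces each leaf by a single symbol carrying its mask bit. The second goes from left to right. For each open node, it keeps on a stack the number of finished children that contain a selected leaf, capped at two, and it flags a closing parenthesis if this number is two. The third goes from right to left, and uses a stack to copy the flags to the matching opening parentheses. It outputs only the flagged parentheses and the selected leaves.

Each pass has constantly many states and symbols, and makes $O(1)$ stack operations per input symbol. So $h$ consecutive steps depend only on $O(h)$ bits of the input, the mask and the top of the stack. For $h=\lceil(\log n)/c\rceil$ with a large enough constant $c$, one table lookup performs these $h$ steps on packed data.
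\end{proof}

\begin{lemma}\label{lem:bp}
Given $T$ and the wavelet tree of its BWT, the parentheses sequence of the suffix tree of $T$ can be computed in $O(N)$ time and space.
\end{lemma}

\begin{proof}
Let $\BP(w)$ encode the compacted trie of the suffixes that begin with $w$, rooted at their longest common prefix. It has $O(|\Occ(w)|)$ bits. Call a substring a \emph{piece} if it is a head of length at most $k$, a periodic string of length $k$, or a short suffix of $T$ that is not anchored. By Lemma~\ref{lem:runs}, every suffix of $T$ has exactly one piece as a prefix. The number of pieces is negligible. Once we have $\BP(w)$ for all pieces, we write out the uncompacted trie of the pieces, substitute $\BP(w)$ for each leaf $w$, and remove the unary nodes by Lemma~\ref{lem:induce}. A piece of the third kind is a single leaf, so two kinds remain.

\emph{Heads.} For anchors, we encode the initial tries of Section~\ref{sec:anchored}. Every other head has the form $aw$ for a head $w$, so we process the heads $w$ with $|w|<k$ in order of increasing length. The leaves of $\BP(w)$ correspond to an interval of the BWT, found by backward search, and $\BP(aw)$ is induced by the positions of $a$ in this interval. We descend the wavelet tree with this interval. At each wavelet node, we apply Lemma~\ref{lem:induce} to the current tree twice, with the corresponding range of the bit vector and with its complement as masks. The trees on each of the $\log g$ levels have $|\Occ(w)|$ leaves in total. Hence we obtain $\BP(aw)$ for all $a$ in $O(g+|\Occ(w)|\log g/\log n)$ time, and we keep those for which $aw$ is a head. The sets $\Occ(w)$ of distinct heads are disjoint, so the total time is $O(N)$.

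\emph{Periodic pieces.} Let $\BP(z,i)$ encode the compacted trie of the suffixes beginning in $E(z,L_i)$. By~\eqref{eq:exit}, $\BP(u_\ell b)=\BP(z,i)$ for every exit in stage $i$, with $z$ as defined there. We first compute all the sequences $\BP(z,i)$.

For each ending $z$ and each $j\ge0$, we build the trie for $E(z,2^jk)$ explicitly. Its leaves are sorted using Lemma~\ref{lem:kk}, because all $t\in E(z,2^jk)$ have the same anchor at $t-2\tau+1\in S$. A run of length $L$ takes part in $O(L/k)$ of these tries, so this takes $O(N)$ time. If $2^jk\le L_i<2^{j+1}k$, then $\BP(z,i)$ is induced from the $j$th trie by the runs of length at least $L_i$. As $i$ increases, we update the mask by clearing each bit at most once. At most $2^jk$ stages use the $j$th trie. Apart from a negligible term, the applications of Lemma~\ref{lem:induce} therefore cost
\[
 O\Bigl(\sum_{z,j}2^jk\,|E(z,2^jk)|/\log n\Bigr)=O(n/\log n),
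\]
since a run of length $L$ contributes at most $2L$ to $\sum_{z,j}2^jk\,|E(z,2^jk)|$.

Now fix a root $u$ with $p=|u|$. The trie for $u_k$ consists of a path spelling a prefix of $uuu\cdots$, with the tries $\BP(u_\ell b)$ of the exits attached to it. If there is an exit at $\ell$, let $F_\ell$ be an opening parenthesis followed by the sequences $\BP(u_\ell b)$ for the exits with $u_\ell b$ lexicographically smaller than $u_{\ell+1}$. Let $G_\ell$ consist of the sequences for the other exits at $\ell$, followed by a closing parenthesis. In both, the exits are in increasing order of $b$. If there is no exit at $\ell$, let $F_\ell$ and $G_\ell$ be empty. Then
\[
 F_kF_{k+1}F_{k+2}\cdots G_{k+2}G_{k+1}G_k
\]
equals $\BP(u_k)$, except for a possible unary node, which the final step removes. Within a stage, $F_\ell$ and $G_\ell$ depend only on $\ell\bmod p$. We write at most $p$ terms per stage and side from the stored sequences, and produce the rest by repeated doubling. This takes $O(pg+\log n)$ time per stage, plus $O(1)$ time per word written. Over all roots we write $O(n)$ bits, and the other costs are negligible.
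\end{proof}

The navigation structure of Navarro and Sadakane~\cite{NS14} is stated with linear construction time, so we give a faster substitute.

\begin{lemma}\label{lem:nav}
A tree with $O(n)$ nodes, given by packed parentheses, can be preprocessed in $O(n/\log n)$ time to find in $O(1)$ time the parent of a node, the LCA of two nodes, the $i$th leaf, and the ranks of the first and last leaves below a node.
\end{lemma}

\begin{proof}
The \emph{excess} at a position is the number of opening parentheses minus the number of closing ones up to that position. As in~\cite{NS14}, the operations reduce to rank and select on parentheses and leaves, range minima of the excess, and searches for the nearest position to the right or left with excess at most a given $d\geq0$. We cut the sequence into blocks of $h=\lceil(\log n)/8\rceil$ bits and answer queries inside a block by tables. Range minima over whole blocks use a structure on the $O(n/\log n)$ block minima.

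For a search to the right, we need the first block, starting from a given block $C$, whose minimum is at most $d$. Let the parent of each block be the next block with a smaller minimum, and let the edge length be the difference of the minima. This defines a tree rooted at the last block, in which the depth of a block is its minimum. The excess changes in unit steps, so each edge has length at most $h$, and Lemma~\ref{lem:wa} applies. The required block is $C$ itself, or else the parent of the highest ancestor of $C$ of depth at least $d+1$. Searches to the left are symmetric.
\end{proof}

\begin{theorem}\label{thm:dawgall}
Given a packed string $y$ of length $n$ over an alphabet of size $\sigma$ with $4\sigma\le2^{\sqrt{\log n}}$, we can construct an $O(n\log\sigma)$-bit representation of $\DAWG(y)$ in $O(n\log\sigma/\sqrt{\log n})$ time and $O(n/\log_\sigma n)$ space. It supports transitions in $O(\log\sigma)$ time, and suffix links and acceptance tests in $O(1)$ time.
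\end{theorem}

\begin{proof}
We represent $[x]$ by the lexicographic interval of the suffixes of $T$ that begin with $\rev{x}$. Two strings have the same interval iff they are in the same class. A transition is one step of backward search. The node is accepting iff its interval contains the position of $\#$ in the BWT. The reversal of $\slink(x)$ is the longest prefix of $\rev{x}$ with more occurrences than $\rev{x}$. Its interval is thus the leaf interval of the parent of the LCA of the two extreme leaves of the interval of $[x]$. Lemmas~\ref{lem:bp} and~\ref{lem:nav} provide this in $O(1)$ time.
\end{proof}

\begin{remark*}
The term $e$ in Theorem~\ref{thm:dawg} cannot simply be dropped without a faster algorithm for \emph{Dictionary Matching}. This problem asks whether a packed binary text $V$ of length $m$ contains one of $\lfloor m/\log m\rfloor$ patterns of length $2\lfloor\log m\rfloor$. Kempa and Kociumaka~\cite{KK25} identified its best known bound, $O(m/\sqrt{\log m})$, as the barrier for many problems on packed strings. Let $Q_1,Q_2,\dots$ be the distinct patterns, and let $y=\mathtt{3}V\mathtt{2}Q_1\mathtt{2}Q_2\cdots$. Then $Q_i$ occurs in $V$ iff the prefix $x$ of $y$ that ends with the listed copy of $Q_i$ satisfies $|\slink(x)|\ge|Q_i|$. So a construction of the operations of Theorem~\ref{thm:dawg} in $o(n/\sqrt{\log n})$ time, for all strings over four characters, would break this barrier.
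\end{remark*}

\section{Constructions of other text indexing structures}

Let $\rev{e}$ be the number of edges of $\CDAWG(\rev{y})$. Both structures below are built from the two CDAWGs.

\subsection{Symmetric CDAWGs}

The nodes of $\CDAWG(\rev{y})$ are the reversals of those of $\CDAWG(y)$. The \emph{symmetric CDAWG}~\cite{Blumer87} stores both edge sets on one set of nodes.

\begin{corollary}\label{cor:sym}
The edge-sorted symmetric CDAWG of a packed string $y$ can be constructed in $O(n/\log_\sigma n+e+\rev{e})$ time and space.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:cdawg} to $y$ and $\rev{y}$. By Lemma~\ref{lem:basic}, the reversed suffix links of $\CDAWG(y)$ and the primary edges of $\CDAWG(\rev{y})$ form the same tree. In this tree, a node $X$ is distinguished from its siblings by the character that precedes the suffix $\slink(X)$ in $X$. We sort the children by this character and match the nodes by traversing both trees together.
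\end{proof}

\subsection{Affix trees}

The nodes of the \emph{affix tree}~\cite{Stoye00,Fujishige23} are the substrings of $y$ that are left-maximal or right-maximal. A forward edge leads from a node $x$ to the shortest node with prefix $xb$, for each $b\in\Sigma$ with $xb\in\Substr(y)$. Backward edges are defined symmetrically.

\begin{corollary}\label{cor:affix}
For a packed string $y$, we can construct in $O(n/\log_\sigma n+e+\rev{e})$ time and space a representation of the edge-sorted affix tree that returns the $i$th forward or backward edge of a node in $O(1)$ time.
\end{corollary}

\begin{proof}
We use the symmetric CDAWG. A node $x$ is represented by $(X,l,j)$, where the CDAWG node $X$ is the longest extension of $x$ that loses no occurrence, and adds $l$ characters on the left and $j$ on the right. At least one of $l$ and $j$ is zero. If $j>0$, the only forward edge leads to $(X,0,j-1)$. If $j=0$, there is one forward edge for each CDAWG edge $(X,\beta,Y)$. If $x\beta=Y$, then $x\beta[1]$ is left-maximal, and the edge leads to $(Y,0,|\beta|-1)$. Otherwise neither $x\beta[1]$ nor any of its right extensions is left-maximal, and the edge leads to $x\beta$, which is $(Y,|Y|-|x\beta|,0)$. Backward edges are symmetric.
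\end{proof}

\section{Computing Minimal Absent Words in $O(N+|\MAW(y)|)$ Time}\label{sec:maw}

We return to $T=\#y\$$. Our plan is to examine all pairs in $A(x)\times B(x)$ for each anchored maximal repeat $x$, so we first bound the number of these pairs. Let $\alpha(x)=|A(x)\cap\Sigma|$ and $\beta(x)=|B(x)\cap\Sigma|$. The next identity is a summed form of Cassaigne's formula for bispecial factors~\cite{Cassaigne97}. We include a proof, since the two ends of $y$ need care.

\begin{lemma}\label{lem:count}
We have $|\MAW(y)|=\sigma+\sum(\alpha(x)-1)(\beta(x)-1)$, where the sum is over the substrings $x$ of $y$ with $\alpha(x)\ge2$ and $\beta(x)\ge2$.
\end{lemma}

\begin{proof}
Let $f=|\Substr(y)|$, and let $\sigma_y$ be the number of distinct characters in $y$. All sums in this proof are over $\Substr(y)$. There are $\sum\alpha(x)\beta(x)$ strings $axb$ such that $ax$ and $xb$ occur in $y$. Exactly $f-1-\sigma_y$ of them occur in $y$, and the rest are MAWs. Since $\sum\alpha(x)=\sum\beta(x)=f-1$, the number of MAWs of length at least two is
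\[
 \sum\alpha(x)\beta(x)-(f-1-\sigma_y)=\sum(\alpha(x)-1)(\beta(x)-1)+\sigma_y-1 .
\]
If $\alpha(x)=0$ or $\beta(x)=0$, then $x$ occurs once, and its term is $1$ for $x=y$ and $0$ otherwise. Terms with $\alpha(x)=1$ or $\beta(x)=1$ vanish. Adding the $\sigma-\sigma_y$ absent characters gives the claim.
\end{proof}

\begin{lemma}\label{lem:pairs}
The sum of $|A(x)|\,|B(x)|$ over all anchored maximal repeats $x$ is $O(N+|\MAW(y)|)$.
\end{lemma}

\begin{proof}
If $\alpha(x),\beta(x)\ge2$, then $|A(x)|\,|B(x)|\le9(\alpha(x)-1)(\beta(x)-1)$, and Lemma~\ref{lem:count} applies. If $\alpha(x)\le1$, then $|A(x)|=2$ and $\#\in A(x)$, so $x$ is a prefix of $y$. Let $b$ be the character that follows this prefix in $T$. Then
\[
 |A(x)|\,|B(x)|\le4(|B(x)|-1)\le4(|\Occ(x)|-|\Occ(xb)|).
\]
Summed over all anchored prefixes of $y$, the right-hand side telescopes to at most $4|\Occ(x_0)|$, where $x_0$ is the shortest of them. Since $x_0$ contains an anchor, $|\Occ(x_0)|\le|S|=O(N)$. The case $\beta(x)\le1$ is symmetric.
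\end{proof}

Lemma~\ref{lem:pairs} fails for periodic repeats, as the string $\mathtt{a}^n$ shows. We therefore compute their MAWs without listing the repeats.

\begin{lemma}\label{lem:permaw}
The MAWs $axb$ with periodic $x$ can be reported in $O(N)$ time plus $O(1)$ time per MAW, with $O(N)$ working space.
\end{lemma}

\begin{proof}
The \emph{frame} of a run $T[s..t)$ is the string $T[s-1..t]$. It is determined by its length, its first $k+1$ characters and its last character. By Lemma~\ref{lem:runs}, there are $K=O(\sqrt n\,g^{k+2})$ distinct frames. We find one run for each of them by radix sort. Every occurrence of a periodic string lies in a run, and the two adjacent characters lie in the frame of that run.

Fix a root $u$ with $p=|u|$, characters $a,b\in\Sigma$, and a residue modulo $p$. Let $\ell\ge k$ range over this residue class. In a given run, the occurrences of $u_\ell$ are spaced $p$ apart, and increasing $\ell$ by $p$ removes the last of them. All occurrences except the first are preceded by $u[p]$. All except the last are followed by the character that continues the period. The character before the first occurrence and the character after the last one do not depend on $\ell$. Hence the set of pairs of characters surrounding $u_\ell$ in this run depends only on whether the number of occurrences is $0$, $1$, $2$ or larger.

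Consequently, the values of $\ell$ for which the run witnesses $au_\ell$ form $O(1)$ intervals of the residue class, and the same holds for $u_\ell b$ and for $au_\ell b$. These intervals are computed from the frame in $\log^{O(1)}n$ time. By sorting the $O(K)$ endpoints over all frames, we obtain, as $O(K)$ intervals, the values of $\ell$ for which $au_\ell$ and $u_\ell b$ occur but $au_\ell b$ does not. We report these MAWs one by one. An occurrence of the longest occurring $au_\ell$ supplies a position for all of them. Apart from reporting, the cost over all roots, characters and residues is negligible.
\end{proof}

\begin{theorem}\label{thm:maw}
Given a packed string $y$ of length $n$ over an integer alphabet of size $\sigma$, we can report $\MAW(y)$ in optimal $O(n/\log_\sigma n+|\MAW(y)|)$ time with $O(n/\log_\sigma n)$ working space.
\end{theorem}

\begin{proof}
Suppose $\tau\ge3$. We find the absent characters and the MAWs $axb$ with short $x$ by testing all candidates against the table of Lemma~\ref{lem:short}, in negligible time. Lemma~\ref{lem:permaw} handles periodic $x$. By Lemma~\ref{lem:runs}, every remaining $x$ is anchored.

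We run the procedure of Section~\ref{sec:anchored} without producing records, and visit the top nodes bottom-up before Step~3. For a top or hanging node, we keep the list of the colors in its subtree, with one position for each color. The list of the top node of $x$ is $A(x)$, and the list of its child for $b$ is $A(xb)$. With a reusable array of $g$ marks, we compute $A(x)$ as the union of the children's lists, and then compute $A(x)\setminus A(xb)$ for each child. If $|x|\ge k$, we report $axb$ for all $a\in A(x)\setminus A(xb)$ with $a,b\in\Sigma$.

This takes $O(|A(x)|\,|B(x)|)$ time at $x$. By Lemmas~\ref{lem:split} and~\ref{lem:pairs}, the total time is $O(N+|\MAW(y)|)$. We discard a list as soon as the parent is finished. The lists kept at any moment then belong to disjoint subtrees, apart from the one being built, and take $O(N)$ space.

If $\tau<3$, then $N=\Omega(n)$. We run the algorithm of~\cite{Fujishige23} on $y\$$ and suppress the MAWs that contain $\$$. These have the form $\$b$, or the form $ax\$$ for a proper suffix $x$ of $y$. At most $\alpha(x)-1$ of them arise from each such $x$, so there are $O(n)$ in total, by the telescoping argument of Lemma~\ref{lem:pairs}.

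For optimality, $\Omega(|\MAW(y)|)$ time is needed to write the output. Also, $\Omega(N)$ time is needed even for $y=\mathtt{0}^n$, which has only $\sigma$ MAWs, because the whole input must be read to certify that $\mathtt{1}$ is absent.
\end{proof}

\section{Conclusions}

We showed that the CDAWG and the minimal absent words of a packed string can be computed in time linear in the number of machine words of the input and the output, for every integer alphabet of polynomial size. We also gave two implicit constructions of the DAWG with constant-time suffix links. One takes $O(n/\log_\sigma n+e)$ time, and the other takes $O(n\log\sigma/\sqrt{\log n})$ time on all strings over small alphabets.

Our CDAWG construction uses $O(n/\log_\sigma n)$ words even when $e$ is much smaller. We leave open whether the same running time can be achieved with only $O(e)$ words in addition to a read-only input.

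\end{document}
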